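\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\title{Sharp exponents in some Brauer--Fowler theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guralnick and Robinson proved that $[G:F(G)]<|C_G(t)|^4$ whenever $t$ is an
involution of a finite group $G$. We show that for solvable groups the best
possible exponent is $\gamma=\log 24/\log 6=1.773\ldots$. The proof is
independent of the classification of finite simple groups.

For an arbitrary finite group, with solvable radical $R$, we use the
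classification to prove that
$$|C_G(t)|\ge [G:R]^{1/3}[R:F(G)]^{1/\delta},$$
where $\delta=\log 6/\log(12/5)=2.046\ldots$. If $F(G)$ has odd order, then
$\delta$ can be replaced by $\gamma$, and both exponents are optimal. We also
obtain a sharp bound for the number of involutions of $G$ in terms of $|F(G)|$,
$[R:F(G)]$ and $[G:R]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be an involution of a finite group $G$. Work of Brauer and Fowler
\cite{BF}, Fong \cite{Fong} and Hartley and Meixner \cite{HM} bounds the index
of the Fitting subgroup $F=F(G)$ in terms of $|C_G(t)|$. Guralnick and Robinson
\cite{GR2} gave the explicit bound
$$[G:F]<|C_G(t)|^4.$$
They derived it by showing, with the help of \cite{GR1}, that $G$ has fewer than
$|G|^{3/4}k(F)^{1/4}$ involutions, where $k$ denotes the number of conjugacy
classes. They also obtained the exponent $3$ for almost simple groups, for groups
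of twice odd order, and for a suitably chosen involution in any group. The groups
$\SL(2,2^n)$ exclude a general exponent below $3$.

We show that the solvable part of a group obeys a much stronger bound, and we
find the exact exponent for solvable groups. Put
$$\gamma=\frac{\log 24}{\log 6}=1.7737\ldots,\qquad
\delta=\frac{\log 6}{\log (12/5)}=2.0466\ldots.$$

\begin{theorem}\label{solvable}
Let $G$ be a finite solvable group, and let $t$ be an involution of $G$ or an
automorphism of $G$ of order two. Then
$$[G:F(G)]\le |C_G(t)|^{\gamma}.$$
\end{theorem}

The exponent is best possible. Indeed, let $A=\F_3^2\rtimes\SL(2,3)$ and
$t=\mathrm{diag}(1,-1)$. Then $[A:F(A)]=24$ and $|C_A(t)|=6$, so equality holds
for every direct power $A^n$ with $t$ acting diagonally. In the group
$A^n\langle t\rangle$, the two quantities are $2\cdot24^n$ and $2\cdot 6^n$.

\begin{theorem}\label{general}
Let $G$ be a finite group with Fitting subgroup $F$ and solvable radical $R$.
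Then every involution $t\in G$ satisfies
$$|C_G(t)|\ge [G:R]^{1/3}\,[R:F]^{1/\delta}.$$
If $|F|$ is odd, the same holds with $\gamma$ in place of $\delta$.
\end{theorem}

Thus $[G:F]\le|C_G(t)|^{\delta}[G:R]^{1-\delta/3}$. This implies the bound with
exponent $3$, and shows that only $G/R$ can force an exponent above $\delta$.
When $|F|$ is odd, the examples above show that neither $1/3$ nor $1/\gamma$ can
be increased. We have not been able to decide whether $\delta$ can be replaced by
$\gamma$ when $|F|$ is even and $G$ is not solvable.

For the total number of involutions we have a sharp result for all groups. Put
$$\al=\frac{\log4}{\log24}=0.4362\ldots,\quad
\beta=\frac{\log(5/2)}{\log6}=0.5113\ldots,\quad
\theta=\frac{\log26}{\log120}=0.6805\ldots,$$
so that $1-\al=1/\gamma$ and $1-\beta=1/\delta$.

\begin{theorem}\label{count}
In any finite group $G$, with $F$ and $R$ as above, the number of solutions of
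$x^2=1$ is at most
$$|F|\,[R:F]^{\beta}\,[G:R]^{\theta}.$$
Equality holds for $S_4^a\times S_5^b$, for all $a,b\ge0$.
\end{theorem}

In particular, if these solutions form a proportion $\rho$ of $G$, then
$[G:F]\le\rho^{-1/(1-\theta)}$. The exponent $1/(1-\theta)=3.130\ldots$ is
optimal, whereas \cite{GR2} gives $4$. Related bounds are due to Mann
\cite{Mann} and Bors \cite{Bors}.

All three theorems depend on a weighted count of involutions in linear groups.

\begin{theorem}\label{linear}
Let $V$ be a finite Abelian group and let $H\le\Aut(V)$ be solvable and
completely reducible. Suppose that $t\in\Aut(V)$ normalizes $H$ and $t^2=1$. Then
$$\sum_{u\in Ht,\ u^2=1}\frac1{|(1+u)V|}\le|H|^{\beta}.$$
If $|V|$ is odd, the sum is at most $|H|^{\al}$.
\end{theorem}

The group $S_4$ shows that Theorem \ref{solvable} cannot be proved by counting
all involutions. We isolate the obstruction in a quotient lying between $A_4^n$
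and $S_4\wr S_n$, and there we use the fact that only one conjugacy class is being
counted. The classification of finite simple groups is used only for Theorems
\ref{general} and \ref{count}.

Section \ref{aux} fixes notation. Theorem \ref{linear} is proved in Sections
\ref{prim} and \ref{imprim}, by the division into primitive and imprimitive
groups familiar from work of P\'alfy and Wolf (see \cite{MW}). Sections
\ref{red} and \ref{last} contain the proof of Theorem \ref{solvable}. We treat
almost simple groups in Section \ref{simple}, and deduce Theorems \ref{general}
and \ref{count} in Section \ref{nonsolv}.

\section{Some auxiliary results}\label{aux}

For a subset $Y$ of a group, let $I(Y)=\{u\in Y:u^2=1\}$ and $i(Y)=|I(Y)|$; the
identity is allowed. Whenever we write a coset $Ht$, it is understood that $t$
normalizes $H$ and $t^2=1$. If $u^2=1$ and $u$ acts on a set, then $m(u)$ is its
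number of $2$-cycles. For an action on an Abelian group $V$, put
$$w(u)=|(1+u)V|,\qquad \Psi(Ht)=\Psi_V(Ht)=\sum_{u\in I(Ht)}w(u)^{-1}.$$
We write $T(H)$ for the sum of the irreducible character degrees of $H$. For the
numerical estimates, note that $2^\al=1.35304\ldots$, $3^\al=1.61482\ldots$ and
$24^\al=4$.

We use the following known facts.
\begin{itemize}
\item $i(Ht)$ is the number of elements of $H$ inverted by $t$. It is at most
$T(H)\le\sqrt{k(H)|H|}$, by the twisted Frobenius--Schur formula \cite{KM}, and
it is at most $3|H|/4$ if $H$ is non-Abelian.
\item If $N\lhd H$, then $k(H/N)\le k(H)\le k(N)k(H/N)$.
\item A solvable subgroup of $S_n$ has order at most $24^{(n-1)/3}$ (Dixon
\cite{Dixon}).
\item A solvable group acting faithfully and completely reducibly on $V\ne0$ has
order at most $|V|^{9/4}/2$ (P\'alfy, Wolf; see \cite[\S3]{MW}).
\item If $X$ is solvable, then $V=F(X)/\Phi(X)$ is a faithful completely
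reducible module for $H=X/F(X)$, and $X/\Phi(X)\cong V\rtimes H$ (Gasch\"utz; see
\cite[\S1]{MW}).
\end{itemize}

In the last situation, if $u,fu\in I(Xt)$ with $f\in F(X)$, then the image of $f$
in $V$ lies in $\ker(1+u)$. Hence $i(Xt)\le|F(X)|\Psi_V(Ht)$, and Theorem
\ref{linear} for the pair $(H,V)$ gives
\begin{equation}\label{fit}
i(Xt)\le|F(X)|\,[X:F(X)]^{\eta},
\end{equation}
with $\eta=\al$ if $|F(X)|$ is odd and $\eta=\beta$ otherwise.

Theorem \ref{linear} will be proved by induction on $|H||V|$. Until that proof is
complete, an assertion about a group $H$ is proved assuming the theorem for all
pairs $(H_0,V_0)$ with $|H_0||V_0|\le|H|$. In particular, \eqref{fit} is
available for sections of $H$.

Given an exponent $\eta$ and a non-negative weight function $\omega$, write
$$\zeta(Ht)=|H|^{-\eta}\sum_{u\in I(Ht)}\omega(u).$$
For linear groups, the weight is always $1/w$.

\begin{lemma}\label{chain}
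Let $Ht$ be a coset in $L_1\times L_2$, and suppose that
$\omega(u_1,u_2)=\omega(u_1)\omega(u_2)$. Let $H_1$ be the projection of $H$ to
$L_1$, and let $H_2=H\cap L_2$. Then
$$\zeta(Ht)\le\zeta(H_1t_1)\max_{u\in I(Ht)}\zeta(H_2u_2).$$
\end{lemma}

\begin{proof}
We have $|H|=|H_1||H_2|$, and the elements of $I(Ht)$ with a given first
component lie in one coset of $H_2$.
\end{proof}

We often iterate this lemma. The group which occurs at the $j$th factor is then
the projection of the subgroup of $H$ that is trivial on the earlier factors.

\begin{lemma}\label{primperm}
Let $P\langle t\rangle$ be a solvable primitive permutation group of degree
$r\ge5$. Then $\sum_{v\in I(Pt)}2^{-m(v)}\le|P|^\al$.
\end{lemma}

\begin{proof}
The group is affine, and $|F(P)|=r$. Every involution has at least $m_0$ cycles of
length two, where $m_0=\lceil r/3\rceil$ for odd $r$, $m_0=4$ for $r=8$, and
$m_0=r/4$ for even $r\ge16$. For $r=5$, the sum is at most $5/4$ if $|P|=5$, and
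at most $9/4<10^\al$ otherwise. For $r\ge7$, \eqref{fit} gives
$i(Pt)\le r^c|P|^\al$, where $c=1-\al$ for odd $r$ and
$c=1-\al+\frac94(\beta-\al)<0.74$ for even $r$. The result follows because
$r^{-\al}<1/2$ and $r^c2^{-m_0}<1/2$.
\end{proof}

\section{Involutions in primitive linear groups}\label{prim}

Let $X$ be a solvable primitive (in particular, irreducible) linear group on a
finite vector space $U$ over $\F_p$. We recall its structure from
\cite[\S\S1--2]{MW} and \cite{Sup}. A maximal Abelian normal subgroup $C$ is
cyclic, and spans a field $\F_q$ with $q=p^f$. Put
$$A=C_X(C),\qquad E=F(A),\qquad W=E/C,\qquad D=\dim_{\F_q}U.$$
Then $X/A$ embeds in $\Aut(\F_q)$, and $E'\le C=C_A(E)$. We have $|W|=e^2$, where
$e$ divides $D$ and each prime divisor of $e$ divides $|E'|$, and hence $q-1$. If
$e=1$, then $D=1$. The module $W$ is a direct sum of non-trivial irreducible
$X$-modules, and $A/E$ acts faithfully on it, preserving the non-degenerate
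commutator form. Thus $s=[A:E]$ is at most $6$, $24$, $72$ for $e=2,3,4$
respectively, and is at most $e^{9/2}/2$ for every $e>1$.

\begin{lemma}\label{eigen}
Let $u\in I(X)$ with $u\ne\pm1$. If $u\notin A$, then $w(u)=q^{D/2}$. If $u\in A$,
then $w(u)\ge q^{D/4}$, and $w(u)\ge q^{D/3}$ when $e$ is odd.
\end{lemma}

\begin{proof}
The first assertion is Hilbert's Theorem 90. If $u\in A$, choose $g\in E$ with
$h=u^gu\ne1$. Then $[U:C_U(h)]\le w(u)^2$. Either $h$ is a scalar, or $h$ is
conjugate in $E$ to $\lambda h$ for a scalar $\lambda\ne1$ of order dividing $e$.
So $\dim C_U(h)\le D/2$, and $\dim C_U(h)\le D/3$ if $e$ is odd.
\end{proof}

\begin{prop}\label{primitive}
Let $Ht$ be a coset in $X$. Suppose either that $p$ is odd and
$X=H\langle t\rangle$, or that $p=2$, $|U|\ge8$ and $H$ is subnormal in $X$. Then
$\Psi(Ht)\le|H|^\al$.
\end{prop}

\begin{proof}
Let $H_1,E_1,C_1$ be the intersections of $H$ with $A,E,C$, and put
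$W_1=E_1/C_1$. As $X/A$ is cyclic, $I(Ht)$ meets at most two cosets of $H_1$, one
inside $A$ and one outside. It meets both only if $|H|\ge2|H_1|$. Write their
contributions to $\Psi(Ht)$ as $\Lambda|H_1|^\al$ and $\Sigma|H_1|^\al$
respectively. It suffices to prove that
$$\Lambda\le1,\qquad\Sigma\le1,\qquad\Lambda+\Sigma\le2^\al.$$
We have $\Sigma=0$ unless $q=q_0^2$ is a square. An element of $I(Ht)$ inverts $c$
elements of $C_1$, where $c=a=\gcd(2,|C_1|)$ inside $A$ and
$c=b=\gcd(q_0+1,|C_1|)$ outside $A$.

Suppose that $e=1$. The two contributions are at most $1+(a-1)/q$ and $b/q_0$,
where $q_0\ge3$, so $\Lambda,\Sigma\le1$. Since $a$ divides $b$, their sum is at
most $4/3$, $16/9$, $2$ for $b=1,2,3$, and at most $22/9$ for $b\ge4$. In each
case it is less than $(2b)^\al$, as required.

Now let $e>1$. Put $d=1$ for odd $e$ and $d=s^{\beta-\al}$ for even $e$. Then
$d<1.145$ for $e=2$, $d<1.38$ for $e=4$, and always $d<e^{0.34}$. By subnormality,
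$W_1=F(H_1/C_1)$. Applying \eqref{fit} to $H_1/C_1$, we obtain
\begin{equation}\label{layer}
\frac{i(H_1u)}{|H_1|^\al}\le d\,c\,|C_1|^{-\al}|W_1|^{1-\al}
\le d\,(c|W_1|)^{1-\al}\qquad(u\in I(Ht)).
\end{equation}
Hence $\Sigma\le d((q_0+1)e^2)^{1-\al}q_0^{-D}$. This is less than $0.3$ unless
$(q,D)$ is $(4,3)$ or $(9,2)$. Outside these two cases, we need only prove that
$\Lambda\le1$.

\medskip\noindent\emph{Characteristic two.}
Here $e$ is odd and $a=1$. If $H_1=1$, then $\Lambda\le1$ and $\Sigma\le1/8$. So
assume that $|E_1|\ge3$. Unless $(q,D)=(4,3)$, we have
$$\Lambda\le3^{-\al}+e^{2-2\al}q^{-D/3}<0.62+0.22.$$
Let $(q,D)=(4,3)$, and put $j=[H_1:E_1]$. By \eqref{layer},
$\Sigma\le|E_1|^{1-\al}/8$. Since $A/E\le\SL(2,3)$ has at most one involution, the
contribution from $A$ is at most $1+|W_1|/4$, and is at most $\max(1,|W_1|/4)$
when $j=1$. Thus $(\Lambda,\Sigma)$ is bounded by $(1,0.24)$ if $|E_1|=3$, by
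$(0.68,0.44)$ if $|E_1|=9$, and by $(0.48,0.81)$ if $|E_1|=27$ and $j\ge3$. An
involution outside $A$ has eigenvalues $1,-1$ on $W$, so inverts nine elements of
$E$. Hence the contribution from outside $A$ is at most $9j/8$. This gives the
bounds $(0.78,0.40)$ if $|E_1|=27$ and $j\le2$.

\medskip\noindent\emph{Odd characteristic.}
As $[W,X]=W$ and $[E,X]\le H$, we have $E=E_1C$ and $E'\le C_1$. If $e$ is odd,
then $q\ge7$ and
$$\Lambda\le(3e^2)^{-\al}+(2e^2)^{1-\al}q^{-e/3}<0.97.$$
Let $e$ be even. Then $-1\in H_1$, so we may pair $u$ with $-u$. With
$j=\lceil D/4\rceil$, Lemma \ref{eigen} and \eqref{layer} give
\begin{equation}\label{paired}
\Lambda\le|H_1|^{-\al}+\tfrac12d\,(2e^2)^{1-\al}(q^{-j}+q^{j-D}).
\end{equation}
Since $|H_1|\ge2e^2$, this is less than $1$ unless either $e=2$ and $q\le5$, or
$D=e$ and $(e,q)$ is one of $(4,3)$, $(4,5)$, $(8,3)$. For $(q,D)=(9,2)$, the
first inequality of \eqref{layer} bounds $(\Lambda,\Sigma)$ by $(0.82,0.42)$ if
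$|C_1|=2$, and by $(0.61,0.61)$ otherwise.

In the cases which remain, $q$ is prime, so $X=A$. If $e=2$, then $|H|\ge24$, and
\eqref{paired} gives $\Lambda<0.99$ for $q=5$. For $e=2$ and $q=3$, the group $H$
contains a subgroup $\SL(2,3)$ of index at most two in $X$. This subgroup
contributes at most $10/9$, and its other coset contributes at most
$T(\SL(2,3))/3=4$. So $\Psi(Ht)\le4=24^\al$ if $|H|=24$, and
$\Psi(Ht)\le46/9<48^\al$ otherwise.

In the last three cases, $E$ is an absolutely irreducible $2$-group. Let $\chi$ be
the Brauer character of $U$. For $u\in I(X)$, put $h=[W:C_W(u)]$, so that $h\le e$
and $i(Eu)\le2e^2/h$. A transversal to $C$ in $E$ is a basis of
$\mathrm{End}(U)$. Consequently, for $v\in Eu$, the number $|\chi(v)|^2$ is the
sum of the values of the linear character $g\mapsto[g,v]$ of $C_W(u)$. It equals
$e^2/h$ for exactly $h$ cosets of $C$, and is zero for the others. If $v^2=1$,
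then $\chi(v)$ is an integer. Hence every non-scalar $v\in I(Eu)$ has
$w(v)=q^{e/2}$, except that when $h=4$ there may be up to four pairs $\pm v$ with
$\chi(v)=\pm e/2$.

For $(e,q)=(8,3)$, it follows that $Eu\setminus\{-1\}$ contributes at most
$$\frac{128+16(9+\frac19-2)}{81h}<\frac3h.$$
Theorem \ref{linear} for $H/E$ acting on $W$ gives
$\Psi(Ht)\le1+3d[H:E]^\al$. This suffices, as $1+3d<7.1<128^\al$.

Finally let $e=4$, and identify $\mathrm{Sp}(4,2)$ with $S_6$ so that the
transvections are the transpositions. Suppose that $v\in I(Eu)$ has
$\chi(v)=\pm2$, so that $v$ or $-v$ is a reflection. For $g\in E$, the element
$[g,v]$ then has non-zero fixed points, so the scalar $[g,v]^2$ is $1$. This says
that $g$ commutes with $g^v$. A double transposition does not have this property
for all $g$. We therefore have the following bounds for $\Psi(Eu)$, according to
the cycle type of $u$ in $S_6$:
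$$\begin{array}{c|cccc}
\text{type}&1&2&2^2&2^3\\\hline
\Psi(Eu)\le&3.02&3/2&8/9&3/2.
\end{array}$$
For $q=3$, the first entry uses $i(E)\le20$. The second uses $i(Eu)\le12$, which
holds because the preimage of $C_W(u)$ is non-Abelian of order $16$. The other
entries, and all those for $q=5$, follow from $i(Eu)\le32/h$.

The group $O=F(X/E)$ has order $3$, $5$ or $9$, and lies in $HE/E$, with index
$\ell$ say. Thus $|H|\ge32\ell|O|$. If $|O|\le5$, only two cosets of $O$ can
contribute, by at most $3.02$ and $3|O|/2$, and this suffices. If $|O|=9$, then
$X/E\le S_3\wr S_2$, and the eight cosets of $O$ contribute at most
$8,4.5,4.5,4.5,4.5,3.02,0,0$. For $\ell=1,2,4,8$, we obtain
$\Psi(Ht)\le8,\ 12.5,\ 21.5,\ 29.02$, while
$|H|^\al\ge11.8,\ 16,\ 21.6,\ 29.2$.
\end{proof}

The next estimate will control involutions which interchange two blocks.

\begin{lemma}\label{swap}
If $|U|\ge11$ and $M\le X$, then $|M|^{1-2\al}k(M)^\al\le0.353\,|U|$.
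\end{lemma}

\begin{proof}
Let $e=1$, and put $j=[M:M\cap C]\le f$. We claim that $k(M)\le q-1$. We may
assume that $j>1$. If $q_1$ is the largest order of a proper subfield of $\F_q$,
then $(f+1)(q_1-1)\le q-1$. Counting commuting pairs in each pair of cosets of
$M\cap C$ gives
$$jk(M)\le q-1+(j^2-1)(q_1-1)\le j(q-1),$$
as claimed. Now $f^{1-2\al}(q-1)^{1-\al}<0.35q$ for every $q\ge11$.

Let $e>1$. Then $|X|\le f(q-1)e^2s$. This is at most $0.157|U|^\gamma$, so that
$k(M)\le|M|$ suffices, unless $D=e$ and $(q,e)$ is one of $(5,2)$, $(9,2)$,
$(4,3)$, $(3,4)$. In these cases, $|M|$ is at most $96$, $384$, $1296$, $2304$.
Intersecting $M$ with $E$ and $A$ bounds $k(M)$ by $10\cdot3$, $20\cdot3\cdot2$,
$11\cdot7\cdot2$, $17\cdot9$ respectively. The left side of the required
inequality is then less than $7.9$, $17.3$, $22.5$, $24.2$.
\end{proof}

\section{A general bound for involutions in linear actions}\label{imprim}

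We first work with abstract weights. Let $X$ be a solvable group, let $\omega$ be
a non-negative class function on $I(X)$, and let $\tau>0$ and $\eta\ge\al$. Give
$u\in I(X\wr S_n)$ the weight $\tau^{m(u)}\prod_j\omega(u_j)$, where $j$ runs over
the coordinates fixed by $u$. For $X\le\GL(U)$, the choice $\omega=1/w$,
$\tau=1/|U|$ gives the usual weight on $U^n$.

Call a solvable subgroup $H\le X\wr S_n$ \emph{admissible} if each subnormal
subgroup of $H$ which fixes a coordinate induces there a subnormal subgroup of
$X$. This property passes to normal subgroups and to projections on invariant sets
of coordinates. If an irreducible solvable linear group $L$ is induced from a
primitive group $X$, then every normal subgroup of $L$ is admissible.

Let $\xi_d$ be the maximum of $\zeta(Ku)$ over the admissible $K\le X\wr S_{2d}$
which preserve two sets of size $d$ interchanged by $u$. For $d=1$, let $M$ be the
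first projection of $K$, and let $M_0$ be the intersection of $K$ with the first
factor. Then $|K|=|M||M_0|$ and $i(Ku)\le|M_0|T(M/M_0)$. Thus
\begin{equation}\label{xi1}
\zeta(Ku)\le\tau\,\frac{|M_0|^{1-2\eta}\,T(M/M_0)}{[M:M_0]^{\eta}}
\le\tau\,|M|^{1-2\al}k(M/M_0)^\al.
\end{equation}
For general $d$, let $P\le S_d$ be the group induced by $K$ on the first set. An
involution interchanging the two sets is determined by its restriction to the
first. By Lemma \ref{chain}, it follows that
\begin{equation}\label{xid}
\zeta(Ku)\le\xi_1^d\,|P|^{1-\al},
\end{equation}
with an extra factor $(3/4)^\al$ if $P$ is non-Abelian. Dixon's bound (with
$|P|\le2$ for $d=2$) now shows that if $\xi_1\le0.465$, then $\xi_d\le0.353$ for
all $d\ge2$.

\begin{lemma}\label{reduce}
Suppose that $\xi_1\le1/2$ and that $\xi_d\le0.353$ for $d\ge2$. Let $H$ be
admissible with $\zeta(Ht)>1$, and suppose that no section of $H$ gives such an
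example with smaller $n$. Then $n\le4$ and $H\langle t\rangle$ is primitive on the
coordinates.

If $n>1$, put $K=H\cap X^n$, and let $\zeta_m$ be the maximum of $\zeta(Ku)$ over
$u\in I(Ht)$ with $m(u)=m$ (or zero if there is none). Then $\zeta_m\le\xi_1^m$,
and the following condition fails:
\begin{equation}\label{small}
\begin{cases}
\zeta_0+\zeta_1\le2^\eta&(n=2),\\
\zeta_0+3\zeta_1\le6^\eta\text{ and }\zeta_1\le0.49&(n=3),\\
\zeta_0+6\zeta_1+3\zeta_2\le24^\eta\text{ and }\zeta_1\le0.49&(n=4).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{chain}, $H\langle t\rangle$ is transitive. Suppose that $n>1$, and
choose $r\ge2$ blocks, of size $d$, which it permutes primitively. Let $K$ and $P$
be the kernel and image of $H$ on the blocks, and define $\zeta_m$ using this
action. Lemma \ref{chain} and minimality give $\zeta_m\le\xi_d^m$, and
$$\zeta(Ht)\le|P|^{-\eta}\sum_{v\in I(Pt)}\zeta_{m(v)}.$$
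So $r\le4$ by Lemma \ref{primperm}, and $P$ is $A_r$ or $S_r$. Condition
\eqref{small}, with $r$ for $n$, makes the right side at most $1$; for $P=A_r$ this
uses $3\cdot0.49<3^\al$ and $6\cdot0.49<12^\al$. The condition holds if
$\zeta_m\le0.353^m$, so $d=1$.
\end{proof}

\begin{cor}\label{weights}
Let $(\phi,x)$ be $(1,0.353)$ or $(0.929,0.465)$. For every coset $Qt$ in $S_n$ with
$Q$ solvable,
$$\sum_{v\in I(Qt)}\phi^{\,n-2m(v)}x^{m(v)}\le|Q|^\al.$$
\end{cor}

\begin{proof}
Apply Lemma \ref{reduce} with $X=1$, $\omega=\phi$ and $\tau=x$. For the second
pair, the three sums in \eqref{small} are less than $1.33$, $2.1$ and $3.81$.
\end{proof}

\begin{prop}\label{blocks}
Let $X$ be solvable and primitive on $U$, where $|U|\ge3$. Put $\eta=\beta$ if
$|U|=4$, and $\eta=\al$ otherwise. Suppose that $\Psi_{U^n}(Ht)>|H|^\eta$ for a
coset in $X\wr S_n$ with $H$ admissible. Then $|U|$ is odd, and
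$\Psi_U(Mu)>|M|^\al$ for some coset in $X$ with $M$ subnormal and $|M|\le|H|$.
\end{prop}

\begin{proof}
Pass to a section of $H$ with $n$ minimal. If $n=1$, then $|U|$ is odd: for
$|U|\ge8$ use Proposition \ref{primitive}, and for $|U|=4$ note that the sum is at
most $1$, $3/2$, $5/2$ for $H=1$, $C_3$, $S_3$. So let $n>1$. We verify the
hypotheses of Lemma \ref{reduce}, and then obtain a contradiction by verifying
\eqref{small}. Below, $M$ is the projection of $K=H\cap X^n$ to one coordinate.

If $|U|\ge11$, then $\xi_1\le0.353$ by \eqref{xi1} and Lemma \ref{swap}, and we are
done.

Let $|U|=9$. A subnormal subgroup of $X$ is a subgroup of $SD_{16}$, or is
$\SL(2,3)$ or $\GL(2,3)$. The last two have $T=12$ and $T=18$, and their proper
quotients have at most $4$ and $5$ classes respectively. So \eqref{xi1} gives
$\xi_1\le0.37$, which settles $n=3,4$. For $n=2$, it gives $\zeta_1\le1/3$ unless
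$M$ is $C_8$, $SD_{16}$ or $\GL(2,3)$. For these groups, $\Psi(Mu)$ is at most
$4/3$, $22/9$, $46/9$, so $\zeta_0\le0.95$.

Let $|U|\in\{5,7,8\}$. Then $X$ lies in $C_4$, $C_6$ or $C_7\rtimes C_3$, and
$\xi_1\le0.44$. If $|M|\le3$, then $\zeta_m\le0.3^m$; otherwise $\zeta_0\le0.66$.
In either case \eqref{small} holds.

Let $|U|=4$. For $M/M_0=1,C_2,S_3,C_3$, the first bound in \eqref{xi1} is at most
$0.25$, $0.36$, $0.4$, $0.43$. This gives \eqref{small} unless $n=2$ and $M=C_3$,
and in that case $\zeta_0\le0.86$.

Let $|U|=3$. Then $\xi_1\le2^{1-\al}/3<0.493$, and \eqref{xid} gives
$\xi_d<0.33$ for $d\ge3$ (use the extra factor when $d=4$). The argument for
\eqref{xid}, applied to a subgroup of $D_8\times D_8$, gives
$\xi_2\le(3/4)^\al8^{1-\al}/9<0.32$. If $n=2$, then $(\zeta_0,\zeta_1)$ is bounded
by $(1,1/3)$, $(0.83,0.5)$, $(0.98,0.37)$ for $|K|=1,2,4$. If $n=3$ or $4$, then $K$
is scalar or contains all even sign changes. In the first case $\zeta_1\le1/3$. In
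the second, taking the interchanged pair first in Lemma \ref{chain} gives
$\zeta_1\le\frac23\cdot4^{-\al}<0.365$. As $\zeta_2\le1/4$, \eqref{small} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Take a counterexample with $|H||V|$ minimal. Replacing $V$ by the direct sum of its
$H\langle t\rangle$-composition factors leaves the $H$-module unchanged, and does
not increase any $w(u)$. By Lemma \ref{chain}, $H\langle t\rangle$ is irreducible.
Write $V=U^n$, induced from a primitive group $X$ on $U$. As $H\ne1$, we have
$|U|\ge3$. Proposition \ref{blocks} shows that $|U|$ is odd and that there is a
counterexample $(M,U)$ with $|M|\le|H|$. By minimality $n=1$, which contradicts
Proposition \ref{primitive}.
\end{proof}

All the preceding results now hold unconditionally. In particular:

\begin{cor}\label{admissible}
If $X$ is solvable and primitive on $U$, with $|U|\ne2,4$, then
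$\Psi_{U^n}(Ht)\le|H|^\al$ for every coset in $X\wr S_n$ with $H$ admissible.
\end{cor}

\section{Theorem \ref{solvable}: Reduction to one family}\label{red}

We must now deal with blocks of order four, using the exponent $\eta=\al$. Let
$S_3$ act on $\F_4$. Suppose that $u\in I(S_3\wr S_n)$ interchanges $m$ pairs of
coordinates, acts non-trivially on $y$ of the others, and acts trivially on the
remaining $z$. Then $w(u)=2^{y+2m}$.

\begin{lemma}\label{notfull}
Let $L\le S_3\wr S_n$ be transitive on the coordinates, with the stabilizer of a
coordinate inducing $C_3$ or $S_3$ on it. Let $K\lhd L$ satisfy $K\le S_3^n$ and
$C_3^n\not\le K$. Then one of the pairs $(\phi,x)$ of Corollary \ref{weights}
satisfies
$$\zeta(Ku)\le\phi^{\,n-2m(u)}x^{m(u)}\qquad\text{for all }u\in I(L).$$
\end{lemma}

\begin{proof}
Regard $N=K\cap C_3^n$ as a subspace of $\F_3^n$, of dimension $\rho n<n$. Some set
of $\rho n$ coordinates determines the elements of $N$. Averaging over the
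$L$-translates of this set shows that the elements of $N$ supported on any given
$j$ coordinates form a space of dimension at most $\rho j$. Choose the first pair
$(\phi,x)$ if $\rho<1/4$, and the second otherwise.

Partition the coordinates into classes according to the sign character by which
$K$ acts on the corresponding factor $C_3$. Then $N$ is the direct sum of its
projections to the classes, and $L$ permutes these transitively. So the part
$N_\Delta$ of $N$ on a union $\Delta$ of classes has dimension $\rho|\Delta|$.

By Lemma \ref{chain}, we may treat separately each $\Delta$ which is either a class
fixed by $u$ or the union of two classes interchanged by $u$. The group $K_\Delta$
which occurs there has Sylow $3$-subgroup $N_\Delta$. Let $v$ be an element of
square one in the relevant coset of $K_\Delta$, with parameters $y,z,m$ on
$\Delta$, and put $a=\dim[N_\Delta,v]$. Then $a\le y+m$ and $a\le\rho(y+2m)$. Hence
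$$\zeta(N_\Delta v)=3^{a-\al\rho|\Delta|}2^{-y-2m}
\le3^{(1-\al)a-\al\rho z}2^{-y-2m}\le b,\qquad\text{where }b=\phi^{y+z}x^m.$$
For the last step, use the second bound on $a$ if $\rho<1/4$, and the first
otherwise; note that $3^{1-\al}<1.858$ and $3^{-\al/4}<0.89$.

We are done if only one coset of $N_\Delta$ contains elements of square one.
Otherwise there are exactly two, say $N_\Delta v$ and $N_\Delta v'$, where $v'v$ is
odd in every coordinate of $\Delta$. Then $|K_\Delta|\ge2|N_\Delta|$. Also $K$
induces $S_3$ on a coordinate, by normality, so
$1\le\rho|\Delta|\le|\Delta|-1$. It suffices to show that
$\zeta(N_\Delta v)+\zeta(N_\Delta v')\le1.353\,b$. As each term is at most $b$,
this holds if $\pi=\zeta(N_\Delta v)\zeta(N_\Delta v')/b^2$ is at most $0.353$.

Now $v'$ acts on $N_\Delta$ as $-v$, and has the parameters $y$ and $z$
interchanged. With $f=y+z$, we get
$$\pi=3^{(1-2\al)\rho|\Delta|}2^{-f-4m}b^{-2}.$$
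If $\rho<1/4$, then $|\Delta|\ge5$ and $\pi\le0.54^{f+m}<0.16$. If $\rho\ge1/4$,
then $\pi\le0.667^f\,0.383^m/1.15$, which suffices unless $f=2$ and $m=0$. In that
case $N_\Delta$ is generated by a vector with two non-zero entries, and
$$\zeta(N_\Delta v)+\zeta(N_\Delta v')=(1+\tfrac34)3^{-\al}<1.09<1.353\,b.\qedhere$$
\end{proof}

The case excluded from the lemma is covered by the next result, which is proved in
Section \ref{last}.

\begin{prop}\label{full}
Let $G$ be solvable with $A_4^n\le G\le S_4\wr S_n$, and let $t\in I(G)$. Then
$|C_G(t)|\ge(|G|/4^n)^{1-\al}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{solvable}]
It is enough to treat $t\in I(G)$. The result for an automorphism follows by
applying this case to $G^n\langle t\rangle$ and letting $n\to\infty$. Factoring out
$\Phi(G)$, we may assume that $G=V\rtimes H$, where $V=F(G)$ is faithful and
completely reducible. We must show that $|t^G|\le|V||H|^\al$.

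Decompose $V$ into irreducible summands, and write each as induced from a primitive
module. The summands for which this module has order four add up to a space
$\F_4^\Omega$, on which $H$ induces a group $L\le S_3\wr\mathrm{Sym}(\Omega)$.
Choose a maximal union $\Omega_0$ of orbits, possibly empty, such that
$L\cap C_3^\Omega$ projects onto $C_3^{\Omega_0}$. Put $V_0=\F_4^{\Omega_0}$, let
$V_1$ be the sum of the other summands of $V$, and put $H_1=C_H(V_0)$. We claim that
\begin{equation}\label{rest}
\Psi_{V_1}(H_1u)\le|H_1|^\al\qquad(u\in I(H)).
\end{equation}

By Lemma \ref{chain} and Corollary \ref{admissible}, it suffices to prove this for
the image $L_1=C_L(V_0)$ acting on $\F_4^{\Omega\setminus\Omega_0}$. Let
$K=L_1\cap S_3^\Omega$, and apply Lemma \ref{chain} to the cosets of $K$, taking the
$L$-orbits $\Omega_1,\Omega_2,\ldots$ outside $\Omega_0$ in a fixed order. The group
which occurs on $\Omega_j$ is normalized by $L$, and is independent of the coset. It
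does not contain $C_3^{\Omega_j}$: otherwise the Sylow $3$-subgroup of $K$, which is
trivial on $\Omega_0$, would project onto $C_3^{\Omega_j}$, contrary to maximality.
So Lemma \ref{notfull} supplies pairs $(\phi_j,x_j)$ with
$$\zeta(Kv)\le\prod_j\phi_j^{\,|\Omega_j|-2m_j(v)}x_j^{m_j(v)},$$
where $m_j$ counts $2$-cycles on $\Omega_j$. By Lemma \ref{chain} and Corollary
\ref{weights}, the sum of these products over the relevant coset of $L_1/K$ is at
most $[L_1:K]^\al$. This proves \eqref{rest}.

Now $M=V_1H_1$ is normal in $G$, and \eqref{rest} gives $i(Mt)\le|V_1||H_1|^\al$.
Proposition \ref{full} applies to $G/M\cong V_0\rtimes(H/H_1)$, and shows that $tM$
has at most $|V_0|[H:H_1]^\al$ conjugates. Multiplying these two bounds completes
the proof.
\end{proof}

\section{Theorem \ref{solvable}: The remaining case}\label{last}

\begin{lemma}\label{sigma}
If $Q\le S_n$ is solvable, then $\sigma(Q):=\sum_{v\in I(Q)}6^{-m(v)}\le1.21^n$.
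\end{lemma}

\begin{proof}
A solvable primitive group $P$ of degree $r$ has $\sigma(P)\le25/12$. Indeed,
$\sigma(S_r)=7/6,\ 3/2,\ 25/12$ for $r=2,3,4$. For $r\ge5$, Lemma \ref{primperm}
gives, in the notation of its proof,
$\sigma(P)-1\le3^{-m_0}(r^{13/4}/2)^\al<1$. It follows that
$\sum_{v\in I(P)}\lambda^{m(v)}\le1+6.5\lambda$ for $0\le\lambda\le1/6$.

We may assume that $Q$ is transitive. We show by induction that
$\sigma(Q)\le s_n1.21^n$, where $s_n=0.85$ for $n\le3$ and $s_n=0.972$ for $n\ge4$.
This holds for primitive groups by the above. Otherwise $Q\le Q_1\wr P$, where $Q_1$
is solvable and transitive of degree $d\ge2$, and $P$ is solvable and primitive of
degree $r\ge2$. Put $x=|Q_1|(6\cdot1.21^2)^{-d}$. Then $x\le0.026$ for $d\le3$, and
$x\le0.0041$ for $d\ge4$ by Dixon's bound. Hence
$$1.21^{-n}\sigma(Q)\le\sum_{v\in I(P)}s_d^{\,r-2m(v)}x^{m(v)}
\le s_d^2+6.5x\le0.972.\qedhere$$
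\end{proof}

\begin{proof}[Proof of Proposition \ref{full}]
Put $c=|C_G(t)|$ and $\bar G=G/A_4^n\le\{\pm1\}\wr S_n$, and let $h$ be the number
of conjugates of $\bar t$ in $\bar G$. We must prove that
$c\ge(3^n|\bar G|)^{1-\al}$. Suppose that $\bar t$ interchanges $m$ pairs of
coordinates, and has $y$ entries $-1$ and $z$ entries $+1$ in the other coordinates.
Since $i(A_4^nt)=6^y4^z12^m$, we have
\begin{equation}\label{first}
c\ge2^y3^z12^m\,|\bar G|/h.
\end{equation}
Every solvable subgroup of $\{\pm1\}\wr S_n$ is admissible. So Corollary
\ref{admissible}, applied to $\F_3^n$, gives $h\le3^{z+m}|\bar G|^\al$. Thus
$c\ge2^{n-z}|\bar G|^{1-\al}$. As $2^{0.895}>3^{1-\al}$, we may assume that
$z>0.105n$.

Let $B$ be the centralizer of $\bar t$ in $\bar G\cap\{\pm1\}^n$. Under the preimage
of $B$, the element $t$ has at most $6^y3^z12^m$ conjugates. Hence
\begin{equation}\label{second}
c\ge2^y4^z12^m\,|B|.
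\end{equation}
Let $\nu$ be the number of conjugates of $\bar t$ with the same image in $S_n$ as
$\bar t$. By Lemma \ref{sigma}, $h\le1.21^n6^m\nu$. These $\nu$ conjugates lie in
$B\bar t$, and each has exactly $z$ entries $+1$ in the fixed coordinates.

Let the projection of $B$ to the fixed coordinates have image of order $2^k$ and
kernel of order $2^j$, so that $j\le m$. Some $k$ of these coordinates determine the
image. Counting only the entries in those coordinates, we get
$\nu\mu^z\le2^j(1+\mu)^k$ for $0<\mu\le1$. Take
$\mu=2^{\gamma-1}-1=0.7096\ldots$, so that $(1+\mu)^{1-\al}=2^\al$. Then
$$\nu^{1-\al}\le|B|^\al\,2^{(1-2\al)m}\mu^{-(1-\al)z}.$$
Multiply the $(1-\al)$th power of \eqref{first} by the $\al$th power of
\eqref{second}. Since $12\cdot6^{\al-1}2^{2\al-1}=4$ and
$(3\mu)^{1-\al}4^\al>2.8$, we obtain
$$c\ge2^n\,1.4^z\,1.21^{-(1-\al)n}\,|\bar G|^{1-\al}.$$
The result follows because $2\cdot1.4^{0.105}>2.07>3.63^{1-\al}$.
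\end{proof}

\section{Almost simple groups}\label{simple}

This section uses the classification. Part (i) below is a weighted form, for cosets,
of the bound for almost simple groups in \cite{GR2}.

\begin{lemma}\label{as}
Let $S$ be a non-Abelian simple group, and let $t\in I(\Aut(S))$.
\begin{enumerate}
\item[(i)] $\sum_{u\in I(St)}|u^{\Aut(S)}|^{1/2}\le|S|$.
\item[(ii)] If $S\le M\le\Aut(S)$ and $t$ normalizes $M$, then $i(Mt)\le|M|^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $S=L_2(q)$, where we may take $q\ne5$. Each class of involutions of
$\Aut(S)$ lies in one coset of $S$, and different classes lie in different cosets.
The classes in $\mathrm{PGL}(2,q)$ have size $q^2-1$ for even $q$, and sizes
$q(q\pm1)/2$ for odd $q$. There is one further class, of size $\sqrt q(q+1)$, when
$q$ is a square. Each of these sizes $b$ satisfies $1+b^{3/2}\le|S|$, which gives
(i). The sum of any $j$ of them is at most $(j|S|)^\theta-1$, with equality for $q=4$
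and $j=2$. This gives (ii).

For the other groups, put $n=i(\Out(S))$, and let $a$ be the maximum of $i(Su)$. Both
parts follow from
\begin{equation}\label{an}
a^3n\le|S|^2.
\end{equation}
Indeed, the sum in (i) is at most $a\sqrt{an}$, and
$i(Mt)\le a\min(n,[M:S])\le|M|^{2/3}$. Since $a^2\le k(S)|S|$, \eqref{an} follows in
turn from
\begin{equation}\label{kn}
k(S)^3n^2\le|S|.
\end{equation}

For $A_r$ with $r\ge11$, use $k(A_r)\le2p(r)$, where the partition function satisfies
$p(11)=56$ and $p(r+1)\le2p(r)$.

Let $S$ be of Lie type over $\F_q$, and let $d$ be the order of its group of diagonal
outer automorphisms. For the following families, \eqref{kn} follows from the known
class numbers (see \cite{FG,Mac,Sri,Eno}):
$$\begin{array}{l|c|c}
S&k(S)\le&n\le\\\hline
L_3(q),\ U_3(q)\quad(q\ge7)&(q^2+q+12)/d&4d\\
\mathrm{PSp}_4(q)\quad(q\ge4)&q^2+5q+10&2d\\
G_2(q),\ {}^2F_4(q)\quad(q\ge3)&q^2+4q+17&2\\
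{}^2B_2(q),\ {}^2G_2(q)\quad(q\ge8)&q+8&1
\end{array}$$
Now suppose that the ambient algebraic group has rank $r\ge3$ and dimension $N$, and
that $S$ is not of type ${}^2F_4$. Then $|S|\ge q^N/(2d)$. By Fulman and Guralnick
\cite[Theorem 1.1 and \S3]{FG}, $k(S)\le\kappa q^r$ with $\kappa=27.2$. For linear and
unitary groups, they show that one may take $\kappa=8.26$ if $q=2$, and
$\kappa=1+7/q$ if $q\ge3$. We always have $n\le8d$. For linear and unitary groups,
$n\le4d$, and $n\le2d$ if $q$ is prime. It follows that
$2\kappa^3n^2d\le q^{N-3r}$, and so \eqref{kn} holds, except possibly for
\begin{gather*}
L_4(q),\ U_4(q),\ \mathrm{PSp}_6(q),\ \mathrm{P}\Omega_8^+(q)\quad(q\le3),\\
L_5(2),\ U_5(2),\ \Omega_7(3),\ \Omega_8^-(2),\ {}^3D_4(2).
\end{gather*}

These groups are in the Atlas \cite{Atlas}, as are the others not yet treated: $A_r$
for $7\le r\le10$, $L_3(q)$ and $U_3(q)$ for $3\le q\le5$, the Tits group and the
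sporadic groups. All of them satisfy \eqref{kn} except $A_7$, $L_3(3)$, $U_3(3)$,
$L_3(4)$ and $U_4(2)$. For these five, $(a,n)$ is $(126,2)$, $(234,2)$, $(252,2)$,
$(336,8)$, $(576,2)$ respectively, and \eqref{an} holds.
\end{proof}

\section{General finite groups}\label{nonsolv}

To handle the action on the simple factors of the socle, we need an elementary lemma
about arbitrary permutation groups.

\begin{lemma}\label{perm}
Let $Qt$ be a coset in $S_n$, and let $o(Q,t)$ be the number of pairs of $Q$-orbits
interchanged by $t$. Then
$$\sum_{u\in I(Qt)}5^{-m(u)}\le|Q|^{1/2}\,5^{-o(Q,t)}.$$
\end{lemma}

\begin{proof}
We use induction on $|Q|$, the case $Q=1$ being clear. Put $o=o(Q,t)$, and let
$\Delta$ be a non-trivial $Q$-orbit.

Suppose that $\Delta^t\ne\Delta$. Fix $a\in\Delta$, put $\ell=|\Delta|$, and let $Q_a$
have orbits of lengths $d_1,\ldots,d_r$ on $\Delta^t$. For $b$ in the $j$th orbit, the
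elements $u\in I(Qt)$ with $a^u=b$ lie in one coset of $Q_{ab}$, a group of order
$|Q|/(\ell d_j)$. Also $o(Q_{ab},u)\ge o-1+r$. By induction, the ratio of the two
sides is at most
$$5^{1-r}\sum_j\sqrt{d_j/\ell}\le5^{1-r}\sqrt r\le1.$$

Suppose that $\Delta^t=\Delta$. Then $L=Q\langle t\rangle$ acts primitively on a set
of $\ell\ge2$ blocks of $\Delta$, with rank $r\ge2$ say. Fix a block $a$. The elements
fixing $a$ contribute at most $\ell^{-1/2}$ to the ratio, by induction applied to
$Q_a$. If $a^u=b\ne a$, then $\langle L_a,u\rangle=L$, so $u$ preserves none of the
$r$ orbits of $L_a$ on the blocks. Each of these orbits therefore contains a
$Q_{ab}$-orbit moved by $u$, and $o(Q_{ab},u)\ge o+r/2$. As $Q_a$ has at most $2(r-1)$
orbits on the other blocks, the previous calculation bounds the ratio by
$$\ell^{-1/2}+5^{-r/2}\sqrt{2(r-1)}\le\frac1{\sqrt2}+\frac{\sqrt2}5<1.\qedhere$$
\end{proof}

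\begin{prop}\label{radical}
Let $G$ have trivial solvable radical. Then $|t^G|\le|G|^{2/3}$ for all $t\in I(G)$,
and $i(G)\le|G|^\theta$.
\end{prop}

\begin{proof}
Let $E$ be the socle of $G$, let $K$ be the kernel of the action on its simple
factors, and put $Q=G/K$. We use the bound $|\Out(S)|\le|S|/30$, valid for every
non-Abelian simple group $S$ \cite{Quick}.

For $u\in I(G)$, the set $I(Eu)$ is a product over the orbits of $u$ on the simple
factors. An interchanged pair $S\times S$ supplies $|S|$ choices, each having
$|\Aut(S)|\le(|S|/5)^2$ conjugates under $\Aut(S)^2$. Together with Lemma \ref{as}(i),
this gives
$$\sum_{v\in I(Eu)}|v^K|^{1/2}\le5^{-m(u)}|E|.$$
Summing over the cosets of $E$ and using Lemma \ref{perm}, we get
$\sum_{v\in I(G)}|v^K|^{1/2}\le|K||Q|^{1/2}$. Since $|v^G|\le|Q||v^K|$, it follows
that $|t^G|^{3/2}\le|G|$.

For the second assertion, apply Lemma \ref{chain} to $Ku$, with weight $1$ and
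exponent $\theta$. A fixed factor contributes at most $1$, by Lemma \ref{as}(ii). For
an interchanged pair, the group $M$ which occurs contains $S^2$, with index $j$ say,
and
$$i(Mu)\le|S|\min(j,|\Out(S)|)\le|M|^{2/3}(|\Out(S)|/|S|)^{1/3}\le5^{-2/3}|M|^\theta.$$
Thus $i(Ku)\le5^{-2m(u)/3}|K|^\theta$. Finally, H\"older's inequality and Lemma
\ref{perm} give $\sum_{v\in I(Q)}5^{-2m(v)/3}\le|Q|^{2/3}\le|Q|^\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{count}]
We have $F(R)=F$, so \eqref{fit} gives $i(Ru)\le|F|[R:F]^\eta$ for every $u\in I(G)$.
Here $\eta=\beta$, or $\eta=\al$ if $|F|$ is odd. Applying Proposition \ref{radical} to
$G/R$, we obtain
$$|t^G|\le|F|[R:F]^\eta[G:R]^{2/3},\qquad i(G)\le|F|[R:F]^\eta[G:R]^\theta.$$
These are the required inequalities. The assertion about equality follows from
$i(S_4)=10$ and $i(S_5)=26$.
\end{proof}

\end{document}
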